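\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ltop}{\Lambda^{\mathrm{top}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}

\begin{document}
\title{A Short Construction of the Anomaly Theory\\ of the Free Fermion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomaly theory of the free fermion, due to Ludewig and Roos, assigns Clifford algebras to closed $(d-1)$-manifolds and Fock bimodules, twisted by determinant lines, to bordisms. We give a short proof that this assignment is coherently compatible with gluing. The algebraic part is read off from one monomial basis of a Fock module. The analytic part rests on the Fredholm alternative for closed manifolds and on unique continuation.
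\end{abstract}

\tableofcontents

\section{Introduction}

A functorial field theory in the sense of Atiyah and Segal \cite{Atiyah,Segal} turns gluing of bordisms into composition of linear maps, and so attaches a number to each closed manifold. The free fermion does not fit this pattern, because the determinant of the chiral Dirac operator lies in a line with no preferred trivialization. The discrepancy is recorded by a second theory, the \emph{anomaly theory} or \emph{twist}, whose values are superalgebras and bimodules.

Ludewig and Roos \cite{LR} constructed this twist. For a closed $(d-1)$-manifold $Y$ and a bordism $X$, they put
\[
T(Y)=\Cl(W_Y),\qquad T(X)=\Lambda L_X\otimes\ltop\cH_{X^{\cl}}.
\]
Here $W_Y$ is the space of smooth spinors on $Y$, the space $L_X$ consists of the boundary values of harmonic spinors on $X$, and $\cH_{X^{\cl}}$ is the space of harmonic spinors on the closed components of $X$. Their main result is that $T$ is a functor, in the following sense. Cutting $X$ along a hypersurface $Z$ gives an explicit isomorphism
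\[
\tau:T(X)\longrightarrow T(X_0)\otimes_{T(Z)}T(X_1),
\]
and for two cuts, the order of cutting does not matter \cite[\S3.3, Thm.~3.22]{LR}. Behind this are two abstract results on Fock bimodules, a gluing theorem and a coherence theorem \cite[Thms.~2.15 and 2.18]{LR}. We reprove all three, with the same spaces and the same maps, as Thms.~\ref{ThmMain}, \ref{ThmGluing} and \ref{ThmCoherence}.

\medskip

A tensor product of Fock bimodules is the quotient of a single Fock module $\Lambda L$ by the action of an isotropic subspace. The idea of our proof is to choose a monomial basis of $\Lambda L$ in which the subspace to be divided out is spanned by basis vectors. The remaining monomials then form a basis of the tensor product (Lemma~\ref{LemNormal}). This gives injectivity and surjectivity of the gluing map together, where \cite{LR} uses an induction for one and a recursively defined functional for the other. The same basis shows that inserting the right number of vectors between the vacua always yields a determinant times one fixed vector. Coherence thereby becomes the evaluation of two block diagonal determinants.

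On the analytic side, we prescribe the jump of a harmonic spinor across a hypersurface by solving one inhomogeneous Dirac equation on a closed manifold (Lemma~\ref{LemJump}). This replaces the pseudodifferential projections, Hilbert space completions and closed range arguments of \cite{LR}.

The method also identifies the exact hypothesis of the gluing theorem. One of the two closedness assumptions of \cite{LR} can be dropped, and the other is necessary. For incomplete spaces, ``closed'' has to mean ``equal to its double orthogonal complement''. This is how the assumption is used in \cite{LR}, and Example~\ref{ExClosed} shows that the statement is false if it is read as closedness in norm.

\medskip

The algebra is done in \S\ref{SecAlgebra} and the geometry in \S\ref{SecGeometry}. No result of \cite{LR} is used. The four classical analytic facts that we quote are stated at the beginning of \S\ref{SecAnalysis}.

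\medskip

The gluing theorem goes back to Stolz and Teichner \cite[Lemma~2.2.8]{ST}, and the description of the tensor product as a quotient of one Fock module is taken from \cite{ST,LR}. The proof of abstract coherence in \cite{LR} was corrected in the fourth arXiv version, with the help of R.~Schmidpeter; our references are to that version. Ludewig \cite{Ludewig} later factored $T$ through a bicategory of Lagrangian correspondences. Fiorenza and Vuppulury \cite{FV} obtain projective functoriality from the Morita invertibility of finite-dimensional Clifford algebras, a property that the algebras $\Cl(W_Y)$ lack in general.

Our tools are classical. Computing a quotient by putting generators in a suitable order is the usual application of a Poincar\'e--Birkhoff--Witt basis. For two Lagrangians, the line that appears in Lemma~\ref{LemNormal} is familiar from Chevalley's pure spinors \cite{Chevalley} and from the Pfaffian lines of Beilinson and Drinfeld \cite[\S4.2]{BD}. Jump problems underlie the Calder\'on projection \cite{Seeley}, and the double used in \S\ref{SecAnalysis} is the invertible double of \cite[\S9]{BW}, which \cite{LR} uses as well.

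\section{Fock Modules and their Tensor Products}\label{SecAlgebra}

Vector spaces are complex and need not be complete, and tensor products and exterior algebras are algebraic. Inner products are antilinear in the first entry. The line $\ltop K$ has parity $\dim K$, and graded factors are interchanged with the Koszul sign. If $x=(x_1,\dots,x_p)$ is a list of vectors, we also write $x$ for the wedge or Clifford product of its entries.

\subsection{Lagrangians and Bimodules}

Let $W$ be an inner product space with a \emph{real structure}, that is, an anti-unitary involution $w\mapsto\ol w$. Replacing it by $w\mapsto-\ol w$ gives the space $-W$. The Clifford algebra $\Cl(W)$ is the quotient of the tensor algebra of $W$ by the relations
\begin{equation}\label{EqClifford}
\ol v\,w+w\,\ol v=\langle v,w\rangle,
\end{equation}
graded so that $W$ is odd.

\begin{definition}[Lagrangian]
A subspace $L\subset W$ is \emph{isotropic} if $L\perp\ol L$, and \emph{Lagrangian} if in addition $W=L\oplus\ol L$.
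\end{definition}

For complete $W$, this is equivalent to the condition $\ol L=L^\perp$ of \cite{LR}. In general, the decomposition of $W$ is needed to define the following module, and it is used for that purpose in \cite{LR} too.

The \emph{Fock module} of a Lagrangian $L$ is $\Lambda L$, on which $\ell\in L$ acts by wedging and $\ol\ell$ by contraction with $\langle\ell,\cdot\rangle$. Its \emph{vacuum} is $\Omega=1$. If a vector $\theta$ in some $\Cl(W)$-module is annihilated by $\ol L$, then \eqref{EqClifford} shows that
\begin{equation}\label{EqUniversal}
\ell_1\wedge\dots\wedge\ell_m\longmapsto\ell_1\cdots\ell_m\,\theta
\end{equation}
is a module homomorphism, the only one with $\Omega\mapsto\theta$.

Graded $\Cl(W_0\oplus-W_1)$-modules are the same as graded $\Cl(W_0)$-$\Cl(W_1)$-bimodules, by the rule
\begin{equation}\label{EqBimodule}
w_0\cdot\xi=(w_0,0)\,\xi,\qquad \xi\cdot w_1=(-1)^{|\xi|}(0,w_1)\,\xi.
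\end{equation}
So a Lagrangian $L_{01}\subset W_0\oplus-W_1$ gives a bimodule $\Lambda L_{01}$, with vacuum $\Omega_{01}$. On a product $\Lambda L_{01}\otimes\ltop K$, we let $\Cl(W_0\oplus-W_1)$ act through the first factor. The \emph{composition} of $L_{01}$ with $L_{12}\subset W_1\oplus-W_2$ is
\[
L_{02}=\{(w_0,w_2)\mid (w_0,w_1)\in L_{01}\text{ and }(w_1,w_2)\in L_{12}\text{ for some }w_1\}.
\]

\subsection{A Normal Form}\label{SecNormal}

Let $L\subset W$ be Lagrangian and $U\subset W$ isotropic. Put
\[
N=U\cap L,\qquad Q=\Lambda L\big/\,\ol U\cdot\Lambda L,
\]
and write $[v_1\cdots v_m]\in Q$ for the class of $v_1\cdots v_m\Omega$. Since $U$ and $L$ are isotropic, $\ol U+\ol L\subset N^\perp$. For a totally ordered family of vectors $(c_i)$ and a finite set $I$ of indices, $c_I$ denotes the product of the $c_i$, $i\in I$, in increasing order.

\begin{lemma}[Normal form]\label{LemNormal}
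Suppose that $N$ has a finite orthonormal basis $e_1,\dots,e_n$. Let $(c_i)$ be an ordered basis of any linear complement $C$ of $\ol U+\ol L$ in $N^\perp$.
\begin{enumerate}
\item[\normalfont(a)] The classes $[c_I\,e_1\cdots e_n]$ form a basis of $Q$.
\item[\normalfont(b)] Elements of $\Lambda L$ of degree less than $n$ vanish in $Q$, and for all $v_1,\dots,v_n\in W$,
\[
[v_1\cdots v_n]=\det\bigl(\langle e_i,v_j\rangle\bigr)\,[e_1\cdots e_n].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an ordered basis $(a_i)$ of a complement $A$ of $\ol N$ in $\ol U$. Then
\[
W=\ol L\oplus A\oplus C\oplus N,
\]
so the projection $P$ onto $L$ along $\ol L$ takes the vectors $a_i,c_i,e_i$ to a basis of $L$. By the definition of the action,
\begin{equation}\label{EqLeading}
v_1\cdots v_m\Omega=Pv_1\wedge\dots\wedge Pv_m+\text{terms of lower degree}.
\end{equation}
Hence the monomials
\[
a_H\,c_I\,e_S\,\Omega,\qquad S\subset\{1,\dots,n\},
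\]
form a basis of $\Lambda L$, and those of length at most $m$ span $\Lambda^{\le m}L$.

The space $\ol U$ is spanned by the $a_i$ and the $\ol e_j$, and these act on monomials very simply. The $a_i$ anticommute and square to zero. So $a_i$ adds the index $i$ to $H$, up to sign, or gives zero if $i\in H$. The vector $\ol e_j$ anticommutes with $A\oplus C\subset N^\perp$ and annihilates $\Omega$. So it removes $j$ from $S$, up to sign, or gives zero if $j\notin S$. Therefore $\ol U\cdot\Lambda L$ is exactly the span of the monomials with $H\neq\emptyset$ or $S\ne\{1,\dots,n\}$. This proves (a).

The only monomial of length at most $n$ that survives in $Q$ is $e_1\cdots e_n\Omega$. By \eqref{EqLeading}, its coefficient in $v_1\cdots v_n\Omega$ is the determinant of the $e_i$-coordinates of the $v_j$. These coordinates are $\langle e_i,v_j\rangle$, because $\ol L\oplus A\oplus C=N^\perp$. This proves (b).
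\end{proof}

We apply the lemma to a chain of Lagrangians $L_{j-1,j}\subset W_{j-1}\oplus-W_j$, $1\le j\le r$, where $r$ is $2$ or $3$. Put
\[
W=\bigoplus_{j=1}^r(W_{j-1}\oplus-W_j),\qquad L=\bigoplus_{j=1}^rL_{j-1,j},
\]
and let $U$ be the image of the map
\[
\delta:W_1\oplus\dots\oplus W_{r-1}\to W,\qquad \delta(w_1,\dots,w_{r-1})=(0,w_1,w_1,\dots,w_{r-1},w_{r-1},0).
\]
Then $U$ is isotropic, and $N=\delta(K)$ for $K:=\delta^{-1}(L)$.

The module $\Lambda L$ is the graded tensor product of the $\Lambda L_{j-1,j}$. The space $\ol U$ is spanned by the vectors $(-w,w)\in-W_j\oplus W_j$. By \eqref{EqBimodule}, such a vector acts on the two adjacent tensor factors by
\[
\xi\otimes\xi'\longmapsto(-1)^{|\xi|}\bigl(\xi\otimes w\cdot\xi'-\xi\cdot w\otimes\xi'\bigr).
\]
These are the relations that define the tensor product over $\Cl(W_j)$. Thus
\begin{equation}\label{EqTensor}
Q=\Lambda L_{01}\otimes_{\Cl(W_1)}\dots\otimes_{\Cl(W_{r-1})}\Lambda L_{r-1,r}.
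\end{equation}
The outer bimodule structure is the action of the summand $W_0\oplus-W_r$ of $W$. We regard a vector of $W_j$, $0<j<r$, as lying in the summand $W_j$ of $W$, not in $-W_j$. As the vacua are even, lists $x$ in $W_1$ and $y$ in $W_2$ then give
\[
[x]=\Omega_{01}\cdot x\otimes\Omega_{12}\quad(r=2),\qquad
[xy]=\Omega_{01}\cdot x\otimes\Omega_{12}\cdot y\otimes\Omega_{23}\quad(r=3).
\]

\begin{corollary}[Determinant formula]\label{CorDet}
Let $r=3$, and let $(\kappa_i',\kappa_i'')$, $1\le i\le n$, be a basis of $K\subset W_1\oplus W_2$. There is a vector $\theta\in Q$ such that for all lists $x$ in $W_1$ and $y$ in $W_2$ of total length $n$,
\[
\Omega_{01}\cdot x\otimes\Omega_{12}\cdot y\otimes\Omega_{23}
=\det\Bigl(\langle\kappa_i',x_j\rangle\ \Big|\ \langle\kappa_i'',y_k\rangle\Bigr)\,\theta.
\]
The matrix has one row for each $i$ and one column for each entry of $x$ and $y$.
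\end{corollary}

\begin{proof}
This is Lemma~\ref{LemNormal}(b). Passing from $(e_i)$ to the basis $\delta(\kappa_i',\kappa_i'')$ of $N$ multiplies the determinant by a non-zero constant, which we absorb in $\theta$.
\end{proof}

\subsection{Gluing and Coherence}

Let $r=2$, so that $K=\{u\in W_1\mid(0,u)\in L_{01},\ (u,0)\in L_{12}\}$. Define
\[
\sigma:W\to W_1,\qquad\sigma(w_0,w_1,w_1',w_2)=w_1-w_1'.
\]
A vector $w$ is orthogonal to $\sigma(L)$ if and only if $(0,w,-w,0)\in L^\perp=\ol L$, that is, $\delta(\ol w)\in L$. Hence
\begin{equation}\label{EqPerp}
\sigma(L)^\perp=\ol K.
\end{equation}

\begin{theorem}[Gluing]\label{ThmGluing}
Suppose that $L_{02}$ is Lagrangian and that $n=\dim K$ is finite. There is a unique bimodule homomorphism
\begin{align*}
\alpha:\Lambda L_{02}\otimes\ltop K&\longrightarrow\Lambda L_{01}\otimes_{\Cl(W_1)}\Lambda L_{12},\\
\Omega_{02}\otimes u_1\wedge\dots\wedge u_n&\longmapsto\Omega_{01}\cdot u_1\cdots u_n\otimes\Omega_{12}.
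\end{align*}
It is even and injective. It is an isomorphism if and only if $\sigma(L)=\ol K^\perp$.
\end{theorem}

\begin{proof}
Let $W'=W_0\oplus-W_2\subset W$. The definition of composition says that $L_{02}=W'\cap(U+L)$, and so
\begin{equation}\label{EqReduction}
\ol L_{02}=W'\cap(\ol U+\ol L).
\end{equation}
Take an orthonormal basis $(\kappa_i)$ of $K$, and put $e_i=\delta(\kappa_i)/\sqrt2$ and $\theta=[e_1\cdots e_n]$. By Lemma~\ref{LemNormal}(b),
\[
\Omega_{01}\cdot u_1\cdots u_n\otimes\Omega_{12}=2^{-n/2}\det\bigl(\langle\kappa_i,u_j\rangle\bigr)\,\theta.
\]
So $\alpha$ amounts to a $\Cl(W')$-linear map $\varphi:\Lambda L_{02}\to Q$ with $\varphi(\Omega_{02})=\theta$. Acting on $e_1\cdots e_n\Omega$, vectors of $\ol U$ give zero in $Q$ by definition, and vectors of $\ol L$ do so because they lower the degree to $n-1$. By \eqref{EqReduction}, $\ol L_{02}$ therefore annihilates $\theta$. Hence $\varphi$ exists and is unique, by \eqref{EqUniversal}. Since $\theta$ has parity $n$, the map $\alpha$ is even.

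From \eqref{EqReduction} and $W'=L_{02}\oplus\ol L_{02}$ we get
\[
L_{02}\oplus(\ol U+\ol L)=W'+\ol U+\ol L\subset N^\perp.
\]
In Lemma~\ref{LemNormal}, we may thus take $C\supset L_{02}$, with a basis that extends one of $L_{02}$. Then $\varphi$ sends the basis vectors $c_I\Omega_{02}$ of $\Lambda L_{02}$ to distinct basis vectors $[c_Ie_1\cdots e_n]$ of $Q$. So $\varphi$ is injective, and it is surjective if and only if $C=L_{02}$. After conjugation, this condition reads
\[
W'+U+L=\ol N^\perp.
\]
The left side is $\sigma^{-1}(\sigma(L))$, because $\ker\sigma=W'\oplus U$. The right side is $\sigma^{-1}(\ol K^\perp)$, because $\ol N=\{(0,-u,u,0)\mid u\in\ol K\}$. As $\sigma$ is surjective, the two agree if and only if $\sigma(L)=\ol K^\perp$.
\end{proof}

\begin{remark}
By \eqref{EqPerp}, the criterion says that $\sigma(L)=\sigma(L)^{\perp\perp}$. For complete $W_1$, this means that $\sigma(L)$ is closed, which is hypothesis (1) of \cite[Thm.~2.15]{LR}. For incomplete $W_1$, it is the form in which (1) enters Step~2 of the proof there. Hypothesis (2) of that theorem, the closedness of $P\ol U$ and of its conjugate, is not needed.
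\end{remark}

The next example is not used later. It shows that closedness in norm would not suffice.

\begin{example}\label{ExClosed}
Give $E=C^\infty([0,1],\mathbb C^2)$ the norm $\|p\|^2=|p(0)|^2+\int_0^1|p|^2$, and let $B$ be multiplication by $\left(\begin{smallmatrix}0&t\\-t&0\end{smallmatrix}\right)$. Take $W_0=W_2=0$ and $W_1=E\oplus E$, with $\ol{(p,q)}=(\ol q,\ol p)$. Let $L_{01}=E\oplus0$, and let $L_{12}$ be the graph of $B$. Both are Lagrangian, since $B$ is real and skew and $1-B^2=1+t^2$ is invertible on $E$. We have $K=0$. The projection of $(p,q)$ onto $L_{12}$ is $(s,Bs)$ with $s=(1+t^2)^{-1}(p-Bq)$, so
\[
\sigma(L)=\{(p,q)\mid q(0)=0\},\qquad
P\ol U=\bigl\{\bigl((-p,0),(s,Bs)\bigr)\bigm|p(0)=s(0)\bigr\}.
\]
Both spaces are closed in norm, but $\sigma(L)\neq W_1=\ol K^\perp$. So $\alpha$ is not surjective.
\end{example}

Now let $r=3$. Assume that the compositions $L_{02}$, $L_{13}$, $L_{03}$ are Lagrangian and that the spaces
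\[
K_{ijk}=\{u\in W_j\mid(0,u)\in L_{ij},\ (u,0)\in L_{jk}\},\qquad 0\le i<j<k\le3,
\]
have finite dimension. Write $\alpha_{ijk}$ for the corresponding gluing maps.

The first projection maps $K\subset W_1\oplus W_2$ onto $K_{013}$ with kernel $K_{123}$, and the second maps it onto $K_{023}$ with kernel $K_{012}$. Hence $K$ has finite dimension, and the orthogonal complement of $K_{012}\oplus K_{123}$ in $K$ is the graph of an isomorphism
\[
\rho_0:K_{013}\cap K_{012}^\perp\longrightarrow K_{023}\cap K_{123}^\perp.
\]
As in \cite{LR}, extend it to
\[
\rho:K_{013}\oplus K_{123}\longrightarrow K_{012}\oplus K_{023},\qquad(u+v,w)\longmapsto(u,\rho_0v+w),
\]
where $u\in K_{012}$ and $v\perp K_{012}$. Gluing twice, with the lines moved into position by the sign rule, gives two maps to the triple tensor product $Q$:
\begin{align*}
\beta_1&=(\id\otimes\alpha_{123})(\alpha_{013}\otimes\id)&&\text{on}\quad\Lambda L_{03}\otimes\ltop(K_{013}\oplus K_{123}),\\
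\beta_2&=(\alpha_{012}\otimes\id)(\alpha_{023}\otimes\id)&&\text{on}\quad\Lambda L_{03}\otimes\ltop(K_{012}\oplus K_{023}).
\end{align*}
If $x$ and $y$ are bases of the first and second summand, each of these maps sends $\Omega_{03}\otimes x\wedge y$ to $\Omega_{01}\cdot x\otimes\Omega_{12}\cdot y\otimes\Omega_{23}$. In the case of $\beta_2$, the list $x$ passes $y$ twice, and the two signs cancel.

\begin{theorem}[Coherence]\label{ThmCoherence}
We have
\[
\beta_1=\beta_2\circ\Bigl(\id\otimes\frac{\ltop\rho}{\det(\rho^*\rho)}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $u$, $v$, $w$ be orthonormal bases of $K_{012}$, $K_{013}\cap K_{012}^\perp$ and $K_{123}$. It suffices to compare the two sides on the generator $\Omega_{03}\otimes u\wedge v\wedge w$. Their values are
\[
\Omega_{01}\cdot uv\otimes\Omega_{12}\cdot w\otimes\Omega_{23}
\qquad\text{and}\qquad
\frac{\Omega_{01}\cdot u\otimes\Omega_{12}\cdot(\rho_0v)\,w\otimes\Omega_{23}}{\det(\rho_0^*\rho_0)}.
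\]
Apply Corollary~\ref{CorDet} to the basis $(u_i,0)$, $(v_j,\rho_0v_j)$, $(0,w_k)$ of $K$. The first matrix is the identity, and the second is $\operatorname{diag}(1,\rho_0^*\rho_0,1)$. So both values equal $\theta$.
\end{proof}

\section{Dirac Operators and the Anomaly Theory}\label{SecGeometry}

We first recall the geometric setting of \cite{LR}. We then check that it meets the hypotheses of Thm.~\ref{ThmGluing}, and finally construct the twist.

\subsection{Clifford Manifolds and Bordisms}

Fix $d\ge1$. A \emph{Clifford manifold} of dimension $d-k$, where $k\in\{0,1\}$, is a Riemannian manifold $Y$ with the following data: a $\mathbb Z_2$-graded Hermitian bundle $\Sigma$, a metric connection preserving the grading, and a parallel action $\gamma$ of $TY\oplus\underline{\mathbb R}^k$ by odd skew-adjoint endomorphisms with $\gamma(v)^2=-|v|^2$. Spin manifolds of even dimension $d$ are the basic example.

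If $k=1$, let $\one$ be the unit section of $\underline{\mathbb R}$. For an interval $I$, the cylinder $Y\times I$ is a $d$-dimensional Clifford manifold, with $\partial_t=\one$. A \emph{collar} of a hypersurface is a neighborhood isomorphic to such a cylinder, with the hypersurface at $t=0$.

\begin{definition}[Bordisms and cuts]
A \emph{bordism} from $Y_1$ to $Y_0$ is a compact $d$-dimensional Clifford manifold $X$ with collared boundary $Y_0\sqcup Y_1$, where $\one$ points outward on $Y_0$ and inward on $Y_1$. A \emph{cut} is a closed collared hypersurface $Z$ in the interior that divides $X$ into bordisms $X_0$ from $Z$ to $Y_0$ and $X_1$ from $Y_1$ to $Z$.
\end{definition}

Let $J$ act as $\pm i$ on $\Sigma^\pm$. For a closed $(d-1)$-dimensional Clifford manifold $Y$, let $W_Y$ be $C^\infty(Y,\Sigma)$ with the complex structure $J$ and the real structure
\[
\ol\varphi=i\gamma(\one)\varphi.
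\]
Its inner product is the $J$-Hermitian one that has the same real part as the $L^2$ product. If a subspace $V$ is invariant under both $i$ and $J$, then $\ol V=\gamma(\one)V$, and $V^\perp$ is the same for the two inner products.

Let $D=\sum_j\gamma(e_j)\nabla_{e_j}$ be the Dirac operator of a bordism $X$, let $\cH_X$ be its kernel on spinors smooth up to the boundary, and put
\[
L_X=\{\Phi|_{\partial X}\mid\Phi\in\cH_X\}\subset W_{Y_0}\oplus-W_{Y_1}.
\]
The real structure on the right is $i\gamma(\nu)$, with $\nu$ the outward normal. Since $D$ anticommutes with $J$, the spaces $\cH_X$ and $L_X$ are invariant under $i$ and $J$. As complex vector spaces, they are always taken with $J$.

\subsection{Harmonic Spinors with a Prescribed Jump}\label{SecAnalysis}

We use the following classical facts.
\begin{enumerate}
\item[(A)] \emph{Green's formula} \cite[\S II.5]{LM}. On a compact Clifford manifold $X$ of dimension $d$,
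\[
\langle D\Psi,\Phi\rangle_{L^2(X)}-\langle\Psi,D\Phi\rangle_{L^2(X)}=\langle\gamma(\nu)\Psi,\Phi\rangle_{L^2(\partial X)}.
\]
\item[(B)] \emph{The Fredholm alternative} \cite[Thm.~III.5.5]{LM}. On a closed Clifford manifold $M$ of dimension $d$, the space $\cH_M$ has finite dimension, and every smooth spinor orthogonal to it is $D\Xi$ for some smooth $\Xi$.
\item[(C)] \emph{Unique continuation} \cite[\S8]{BW}. A harmonic spinor on a connected Clifford manifold is zero if it vanishes on a non-empty open set.
\item[(D)] \emph{Borel's lemma} \cite[Thm.~1.2.6]{Hormander}. For closed $Z$, any sequence of smooth spinors on $Z$ is the sequence of $t$-derivatives at $t=0$ of a compactly supported smooth spinor on $Z\times(-\varepsilon,\varepsilon)$.
\end{enumerate}

On a collar of $Z$ we have $D=\gamma(\one)(\partial_t-D_Z)$, where $D_Z$ is a differential operator on $Z$ that does not depend on $t$. So $D\Phi$ vanishes to infinite order along $Z$ if and only if
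\begin{equation}\label{EqTaylor}
\partial_t^m\Phi|_Z=D_Z^m(\Phi|_Z)\qquad\text{for all }m\ge0.
\end{equation}

\begin{lemma}\label{LemCollar}
Harmonic spinors on the two sides of a collared hypersurface that agree on it fit together to a smooth harmonic spinor. A harmonic spinor on a connected bordism is zero if it vanishes on a component of the boundary or of a cut.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{EqTaylor}. For the second, restrict the spinor to one side of a collar of that component and extend it by zero to a two-sided cylinder. The extension is harmonic by the first claim. Now apply (C), first on the cylinder and then on the bordism.
\end{proof}

\begin{lemma}[Jumps]\label{LemJump}
Let $M$ be a closed $d$-dimensional Clifford manifold and $Z\subset M$ a closed collared hypersurface. Let $\psi\in C^\infty(Z,\Sigma)$ be $L^2$-orthogonal to $\gamma(\one)\Phi|_Z$ for all $\Phi\in\cH_M$. Then there is a harmonic spinor on $M\setminus Z$, smooth up to $Z$ from either side, whose two boundary values differ by $\psi$.
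\end{lemma}

\begin{proof}
By (D) and \eqref{EqTaylor}, there is a spinor $\Psi$ on the half collar $-\varepsilon<t\le0$, with compact support, such that $\Psi|_Z=\psi$ and $D\Psi$ vanishes to infinite order along $Z$. Extend $\Psi$ by zero to $M\setminus Z$. Then $D\Psi$ extends to a smooth spinor $f$ on $M$. For $\Phi\in\cH_M$, formula (A) on the half collar gives
\[
\langle f,\Phi\rangle_{L^2(M)}=\langle\gamma(\one)\psi,\Phi\rangle_{L^2(Z)}=0.
\]
By (B), $f=D\Xi$ with $\Xi$ smooth on $M$. The spinor $\Psi-\Xi$ has the required properties.
\end{proof}

\begin{proposition}\label{PropAnalysis}
Let $X$ be a bordism.
\begin{enumerate}
\item[\normalfont(a)] The space $L_X$ is Lagrangian.
\item[\normalfont(b)] If a cut $Z$ divides $X$ into $X_0$ and $X_1$, then $L_X$ is the composition of $L_{X_0}$ and $L_{X_1}$, and this pair satisfies $\sigma(L)=\ol K^\perp$.
\item[\normalfont(c)] Divide $X$ by one or two cuts, and form the space $K$ for the Lagrangians of the pieces. Restriction to the cuts is an isomorphism onto $K$ from the space of harmonic spinors on those closed components of $X$ that meet a cut.
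\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (A), $L_X\perp\gamma(\nu)L_X$, so $L_X$ is isotropic. Let $X'$ be a copy of $X$ with $\gamma$ replaced by $-\gamma$ and the grading reversed. It has the same harmonic spinors as $X$. Glue $X'$ to $X$ along the boundary, identifying the spinor bundles by $\gamma(\nu)$. This map is odd, unitary and parallel, commutes with $\gamma(\nu)$, and anticommutes with $\gamma(v)$ for $v$ tangent to $\partial X$. Since $\nu$ is the inward normal of $X'$, the result is a closed Clifford manifold $M$ in which $\partial X$ has a collar.

Seen from $X$, the harmonic spinors on $X'$ have the boundary values $\gamma(\nu)L_X$. Every $\Phi\in\cH_M$ therefore satisfies
\begin{equation}\label{EqVanish}
\Phi|_{\partial X}\in L_X\cap\gamma(\nu)L_X=0.
\end{equation}
So Lemma~\ref{LemJump} applies to every spinor on $\partial X$, and gives $C^\infty(\partial X,\Sigma)=L_X+\gamma(\nu)L_X$.

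(b) The claim about the composition follows from Lemma~\ref{LemCollar}. By \eqref{EqVanish}, we have $\Phi|_Z\in K$ for all $\Phi\in\cH_M$. So Lemma~\ref{LemJump}, now for $Z\subset M$, applies to every $\psi\in\ol K^\perp=(\gamma(\one)K)^\perp$. Restricting the resulting spinor to $X_0$ and $X_1$ shows that $\psi\in\sigma(L)$. The opposite inclusion follows from \eqref{EqPerp}.

(c) By the first part of Lemma~\ref{LemCollar}, $K$ consists of the restrictions to the cuts of those $\Phi\in\cH_X$ that vanish on $\partial X$. By the second part, these $\Phi$ are exactly the ones supported on closed components, and on a component that meets a cut, $\Phi$ is determined by its restriction.
\end{proof}

\subsection{Construction of the Twist}

Write $X^{\cl}$ for the union of the closed components of $X$.

\begin{definition}[The twist; {\cite[Def.~3.17]{LR}}]
For a closed $(d-1)$-dimensional Clifford manifold $Y$ and a bordism $X$, put
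\[
T(Y)=\Cl(W_Y),\qquad T(X)=\Lambda L_X\otimes\ltop\cH_{X^{\cl}}.
\]
\end{definition}

If $X$ goes from $Y_1$ to $Y_0$, then $T(X)$ is a $T(Y_0)$-$T(Y_1)$-bimodule by Prop.~\ref{PropAnalysis}(a). If $X$ is closed, then $T(X)=\ltop\cH_X^+\otimes\ol{\ltop\cH_X^-}$ in terms of the original complex structure $i$. This is the conjugate determinant line.

Fix a $J$-Hermitian inner product on the harmonic spinors of each closed connected Clifford manifold, for instance the one induced by $L^2$, and take orthogonal sums over components. For a cut $Z$, let $X_Z^{\cl}$ be the union of the closed components of $X$ that meet $Z$. Then
\[
\cH_{X^{\cl}}=\cH_{X_0^{\cl}}\oplus\cH_{X_Z^{\cl}}\oplus\cH_{X_1^{\cl}}.
\]
Let $R_Z:\cH_{X_Z^{\cl}}\to W_Z$ be the restriction map. As in \cite{LR}, functoriality of $T$ means the following statement, which does not depend on a model of the bordism category.

\begin{theorem}[Ludewig--Roos]\label{ThmMain}
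For every bordism $X$ and cut $Z$, there is a unique even bimodule isomorphism
\[
\tau:T(X)\longrightarrow T(X_0)\otimes_{T(Z)}T(X_1)
\]
such that for all $\lambda_i\in\ltop\cH_{X_i^{\cl}}$ and every basis $\Phi=(\Phi_1,\dots,\Phi_n)$ of $\cH_{X_Z^{\cl}}$,
\begin{equation}\label{EqTau}
\tau(\Omega_X\otimes\lambda_0\wedge\Phi\wedge\lambda_1)
=\frac{(\Omega_{X_0}\otimes\lambda_0)\cdot\Phi_1|_Z\cdots\Phi_n|_Z\otimes(\Omega_{X_1}\otimes\lambda_1)}{\det(R_Z^*R_Z)}.
\end{equation}
These isomorphisms are coherent. That is, if cuts $Y_1$, $Y_2$ divide a bordism $X$ from $Y_3$ to $Y_0$ into bordisms $X_{ij}$ from $Y_j$ to $Y_i$, then
\[
(\id\otimes\tau_{123})\circ\tau_{013}=(\tau_{012}\otimes\id)\circ\tau_{023}
\]
as maps $T(X)\to T(X_{01})\otimes_{T(Y_1)}T(X_{12})\otimes_{T(Y_2)}T(X_{23})$. Here $\tau_{ijk}$ cuts $X_{ik}$ along $Y_j$.
\end{theorem}

\begin{proof}
By Prop.~\ref{PropAnalysis} and (B), Thm.~\ref{ThmGluing} gives an isomorphism $\alpha$ for the pair $L_{X_0}$, $L_{X_1}$, and $R_Z$ is an isomorphism onto $K$. Tensor the map
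\[
\alpha\circ\Bigl(\id\otimes\frac{\ltop R_Z}{\det(R_Z^*R_Z)}\Bigr)
\]
with the identity of the two lines $\ltop\cH_{X_i^{\cl}}$. The result satisfies \eqref{EqTau}: the symbols $\lambda_0$, $\Phi$, $\lambda_1$ occur in the same order on both sides, so moving the $\lambda_i$ to the far right produces the same sign on both. Uniqueness holds because \eqref{EqTau} prescribes $\tau$ on a generator.

By this construction, the closed components of $X_{01}$, $X_{12}$ and $X_{23}$ only tensor all four maps $\tau_{ijk}$ with the identity of a line. To prove coherence, we may therefore discard them. Each remaining closed component of $X$ meets only $Y_1$, both cuts, or only $Y_2$. Let $\Phi$, $\Psi$, $\Xi$ be orthonormal bases of the harmonic spinors on these three groups of components. Denote restriction of a list to $Y_j$ by a superscript $j$, and the Gram determinant of a list by $g$. By \eqref{EqTau}, the two compositions send the generator $\Omega_X\otimes\Phi\wedge\Psi\wedge\Xi$ to
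\[
\frac{\Omega_{01}\cdot\Phi^1\Psi^1\otimes\Omega_{12}\cdot\Xi^2\otimes\Omega_{23}}{g(\Phi^1)\,g(\Psi^1)\,g(\Xi^2)}
\qquad\text{and}\qquad
\frac{\Omega_{01}\cdot\Phi^1\otimes\Omega_{12}\cdot\Psi^2\,\Xi^2\otimes\Omega_{23}}{g(\Phi^1)\,g(\Psi^2)\,g(\Xi^2)}.
\]
By Prop.~\ref{PropAnalysis}(c), the vectors $(\Phi_i^1,0)$, $(\Psi_j^1,\Psi_j^2)$, $(0,\Xi_k^2)$ form a basis of $K$. Apply Corollary~\ref{CorDet} to this basis. The three groups have disjoint supports, so both matrices are block diagonal, and their blocks are the Gram matrices whose determinants stand in the denominators. Hence both vectors equal $\theta$.
\end{proof}

\section{Outlook}

Lemma~\ref{LemNormal} depends on algebraic bases and says nothing about completed Fock spaces. The version of the twist with von Neumann algebras and Connes fusion, and its extension to manifolds with corners, both proposed in \cite[\S4]{LR}, are therefore not addressed by our argument.

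\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~Atiyah. Topological quantum field theories. \emph{Publ. Math. IH\'ES} 68:175--186, 1988.

\bibitem{BD}
A.~Beilinson and V.~Drinfeld. \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}. Preprint.

\bibitem{BW}
B.~Boo\ss-Bavnbek and K.~P. Wojciechowski. \emph{Elliptic boundary problems for Dirac operators}. Birkh\"auser, 1993.

\bibitem{Chevalley}
C.~Chevalley. \emph{The algebraic theory of spinors}. Columbia University Press, 1954.

\bibitem{FV}
D.~Fiorenza and C.~Vuppulury. Invertible projective 2-representations from invertible 2d TQFTs with defects. arXiv:2509.16626, 2025.

\bibitem{Hormander}
L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, 1983.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn. \emph{Spin geometry}. Princeton University Press, 1989.

\bibitem{Ludewig}
M.~Ludewig. Categories of Lagrangian correspondences in super Hilbert spaces and fermionic functorial field theory. \emph{SIGMA} 20:036, 2024. arXiv:2212.02956.

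\bibitem{LR}
M.~Ludewig and S.~Roos. The chiral anomaly of the free fermion in functorial field theory. \emph{Ann. Henri Poincar\'e} 21:1191--1233, 2020. Corrected version: arXiv:1909.04212v4.

\bibitem{Seeley}
R.~T. Seeley. Singular integrals and boundary value problems. \emph{Amer. J. Math.} 88:781--809, 1966.

\bibitem{Segal}
G.~B. Segal. The definition of conformal field theory. In \emph{Differential geometrical methods in theoretical physics (Como, 1987)}, pages 165--171. Kluwer, 1988.

\bibitem{ST}
S.~Stolz and P.~Teichner. What is an elliptic object? In \emph{Topology, geometry and quantum field theory}, London Math. Soc. Lecture Note Ser. 308, pages 247--343. Cambridge University Press, 2004.

\end{thebibliography}
\end{document}
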